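\documentclass[10pt,twocolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Pc}{\mathsf{P}_{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exponential Strong Converse Theorems for Cascade and Tree Networks}
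\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lossy compression and coordination in networks whose nodes form a rooted tree. Every node may have its own source or noisy observation, and the distortion measures may involve all nodes jointly. For finite alphabets and observations that are Markov along the tree, we prove that the probability of meeting the distortion constraints decays exponentially at every point outside the rate-distortion region. The exponent is at least polynomial in the distance to the region. This establishes the strong converse for cascade multiterminal source coding with an arbitrary pair of correlated sources, and for empirical coordination in the broadcast and cascade-multiterminal networks. No single-letter description of these regions is known, and the proof does not use one. It converts a code that rarely succeeds into a reliable code of almost the same rates.
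\end{abstract}

\section{Introduction}
Data in a sensor network often reach their destination in several hops, and each relay merges what it receives with its own measurements. The basic model of this situation is the \emph{cascade multiterminal} network of Cuff, Su and El Gamal~\cite{CSE}, shown in Fig.~\ref{fig:cascade}. Two encoders observe the components of a memoryless source $(S_1^n,S_2^n)$. The first sends a message of rate $R_1$ to the second, which sends a message of rate $R_2$ to a decoder. The decoder must produce a sequence $\hat S^n$ such that
\begin{equation}
\frac1n\sum_{i=1}^n d(S_{1i},S_{2i},\hat S_i)\le\Delta . \label{eq:intro}
\end{equation}
The \emph{rate-distortion region} is the closure of the set of triples $(R_1,R_2,\Delta)$ for which \eqref{eq:intro} can be met with probability tending to one. For general sources, only inner and outer single-letter bounds on this region are known~\cite{CSE,CPC}.

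We ask whether the region grows if \eqref{eq:intro} need only hold with some fixed positive probability, or even with probability $e^{-o(n)}$. If it does not grow in the first case, the \emph{strong converse} is said to hold. If it does not grow in the second, the strong converse is \emph{exponential}. We prove the exponential strong converse for this network and for its extensions to arbitrary rooted trees.

\begin{figure}[t]
\centering
\setlength{\unitlength}{.38mm}
\begin{picture}(215,58)
\put(0,5){\framebox(36,22){Enc.\ 1}}
\put(72,5){\framebox(36,22){Enc.\ 2}}
\put(144,5){\framebox(36,22){Dec.}}
\put(36,16){\vector(1,0){36}}
\put(108,16){\vector(1,0){36}}
\put(180,16){\vector(1,0){18}}
\put(18,45){\vector(0,-1){18}}
\put(90,45){\vector(0,-1){18}}
\put(13,49){$S_1^n$}
\put(85,49){$S_2^n$}
\put(48,20){$R_1$}
\put(120,20){$R_2$}
\put(201,13){$\hat S^n$}
\end{picture}
\caption{The cascade multiterminal network. The two sources are arbitrarily correlated, and the distortion may depend on both.}
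\label{fig:cascade}
\end{figure}

\subsection{Related Work}
Most strong converses for networks are proved by rederiving a single-letter outer bound under a weaker assumption on the error probability. The tools include the blowing-up lemma~\cite{AGK,CK}, wringing~\cite{Dueck,Ahlswede}, Oohama's recursive method~\cite{Oohama} and change of measure~\cite{GuEffros,TW}. Fong and Tan~\cite{FongTan} treated all discrete memoryless networks whose cut-set bound is tight. Arguments of this kind say nothing about the points that lie between the true region and the chosen outer bound.

A few strong converses are known without a single-letter formula. Examples are hypothesis testing with one-sided compression~\cite{AC}, the general broadcast channel~\cite{KK} and, recently, classical and quantum communication over quantum channels~\cite{ChengTomamichel,BeigiTomamichel}. Each of these problems has a single encoder.

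The work closest to ours is that of Kosut and Kliewer~\cite{KK}. They showed that a discrete memoryless channel network has an exponential strong converse if and only if it has the weak edge removal property. This property says that a link of vanishing rate, which hears and speaks to all nodes, does not enlarge the capacity region. Their proof uses such a link to correct the observations of the nodes, so that a poor code becomes a good one. The idea of extracting a good code from a poor one goes back to Ahlswede and Dueck~\cite{AD}. We also correct the observations, but must do so without any party that hears all nodes. We know of no earlier strong converse for the network of Fig.~\ref{fig:cascade} with general sources and distortion measures.

\subsection{Summary of the Approach}
Suppose that a code succeeds with probability $e^{-n\delta}$, where $\delta$ is small. By concentration of measure, an encoder can usually obtain a favorable observation by changing a small fraction of its symbols. The difficulty is that it cannot recognize one. In Fig.~\ref{fig:cascade}, whether a sequence is favorable for the second encoder depends on $S_1^n$, which this encoder does not see.

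We let each node tell its children how to evaluate the distortion on a small random sample of positions. A child then searches a small Hamming ball around its observation, simulates its own subtree on each candidate, and keeps the best one. The number of candidates has an exponent far smaller than the sample size, so the search cannot overfit the sample. A further difficulty arises where the tree branches, since two branches may have to behave compatibly without communicating. There we use wringing to reduce to product distributions, and then instruct the branches one at a time.

\subsection{Main Contributions}
Our main result bounds the success probability of every code by $\exp(-\kappa n\gamma^{8+3B})$. Here $\gamma$ is the distance to the rate-distortion region, and $B$ is the largest number of branching nodes on a path from the root. The bound holds at every blocklength. It implies a quantitative edge removal property. It also gives strong converses for the cascade multiterminal network, for the variant of Kaspi and Berger~\cite{KB} in which the decoder hears both encoders, and for the two empirical coordination networks that Cuff, Permuter and Cover~\cite[Sec.~IV]{CPC} could characterize only partially. We do not claim that the power $8+3B$ is optimal.

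\subsection{Paper Organization}
Section~\ref{sec:model} defines tree networks and their regions. Section~\ref{sec:results} states the general theorem and applies it to specific networks. Section~\ref{sec:conclusion} discusses the limits of the method. All proofs are in Section~\ref{sec:proofs}.

\section{System Model and Definitions}\label{sec:model}
\subsection{Basic Notation}
All alphabets are finite, and logarithms are natural. We write $[1:n]$ for $\{1,\ldots,n\}$, $d_{\mathrm H}$ for Hamming distance, $h$ for the binary entropy function and $D(Q\|P)$ for relative entropy. Fixed sequences of length $n$ are set in boldface. Adding a scalar to a vector means adding it to every component. A function $c$ of one symbol is extended to sequences by averaging, so that $c(\bz):=\frac1n\sum_{i}c(z_i)$.

Let $\calT$ be a tree with $N$ nodes and root $o$. The parent of $v\ne o$ is $p(v)$. The set $\calT_v$ consists of $v$ and its descendants. A node is \emph{branching} if it has at least two children. Let $b(v)$ be the number of branching proper ancestors of $v$, and let $B:=\max_v b(v)$. Thus $B=0$ for a line of any length.

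\subsection{System Model}
Node $v$ has an \emph{observation} $Y_v^n\in\calY_v^n$ and produces an \emph{action} $X_v^n\in\calX_v^n$. An action may be a reconstruction, a channel input or both. Put $Z_v:=(Y_v,X_v)$ and $\calZ_v:=\calY_v\times\calX_v$, and let
\begin{equation}
\Omega_v:=\prod_{w\in\calT_v}\calZ_w,\qquad \Omega:=\Omega_o .
\end{equation}
The \emph{outcome} of the network is $Z^n:=(Z_v^n)_{v\in\calT}\in\Omega^n$.

The root observes a memoryless source with distribution $W_o$. Any other node $v$ observes the output of a memoryless channel $W_v:\calZ_{p(v)}\to\calY_v$ with input $Z_{p(v)}^n$. We realize these channels as
\begin{equation}
Y_{v,i}=g_v(Z_{p(v),i},\xi_{v,i}), \label{eq:noise}
\end{equation}
where the noise variables $\xi_{v,i}$ are mutually independent and, for each $v$, identically distributed. The first argument is absent at the root. If $W_v$ depends only on $Y_{p(v)}$, then $Y_v$ is a source correlated with that of the parent. If it depends only on $X_{p(v)}$, then $W_v$ is an ordinary noisy channel.

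The network also carries a finite set $\calE$ of noiseless messages. Each message has a \emph{sender} and an \emph{audience}, which is a set of proper descendants of the sender. We assume the following.
\begin{enumerate}
\item[(A1)] The sender and the audience of each message together form a connected subtree.
\item[(A2)] Each node $v\neq o$ is in the audience of some message sent by $p(v)$. The rate of this message may be zero.
\end{enumerate}
Finally, there are distortion measures $d_l:\Omega\to[0,1]$ for $l\in[1:L]$. Input costs can be included among them. We call this collection of data a \emph{tree network}.

\begin{definition}
Let $\bR=(R_e)_{e\in\calE}$ be a nonnegative vector. An \emph{$(n,\bR)$-code} assigns to each $e\in\calE$ a message set of size at most $e^{nR_e}$. It assigns to each node $v$ a map $f_v$ that takes the messages heard by $v$ and the sequence $Y_v^n$, and returns $X_v^n$ and the messages sent by $v$. Parents act before their children. For a nonnegative vector $\bD=(\Delta_1,\ldots,\Delta_L)$, the \emph{success probability} of the code is
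\begin{equation}
\Pc(\bD):=\Pr\big(d_l(Z^n)\le\Delta_l\ \text{for all } l\in[1:L]\big).
\end{equation}
\end{definition}

Our upper bounds on $\Pc$ extend to randomized codes by averaging.

\begin{definition}\label{def:region}
Let $\eps\in[0,1)$. A pair $(\bR,\bD)$ is \emph{$\eps$-achievable} if, for every $\gamma>0$, there is a sequence of $(n,\bR+\gamma)$-codes with
\begin{equation}
\liminf_{n\to\infty}\Pc(\bD+\gamma)\ge1-\eps .
\end{equation}
The set of such pairs is $\calR_\eps$. The \emph{rate-distortion region} is $\calR:=\calR_0$.
\end{definition}

The region $\calR$ is closed, and it is convex by time sharing. Increasing a coordinate of one of its points gives another of its points. If a single $(n,\bR)$-code has expected distortions $\bD$, then $(\bR,\bD)\in\calR$, as one sees by repeating the code and applying the law of large numbers. Hence $\calR$ is also the usual region under expected distortion.

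\begin{definition}
The \emph{gap} of a pair $(\bR,\bD)$ is
\begin{equation}
\gamma(\bR,\bD):=\min\{\gamma\ge0:(\bR+\gamma,\bD+\gamma)\in\calR\}.
\end{equation}
\end{definition}
The gap is at most one, and it is positive exactly when $(\bR,\bD)\notin\calR$.

\section{Main Results}\label{sec:results}
\subsection{Strong Converse for General Tree Networks}

\begin{theorem}[Exponential Strong Converse]\label{thm:main}
For every tree network there is a constant $\kappa>0$, depending only on $N$, $B$ and $|\Omega|$, with the following property. For all $n\ge1$ and all $(\bR,\bD)$, every $(n,\bR)$-code satisfies
\begin{equation}
\Pc(\bD)\le\exp\big(-\kappa\, n\,\gamma(\bR,\bD)^{8+3B}\big). \label{eq:main}
\end{equation}
In particular, $\calR_\eps=\calR$ for every $\eps\in[0,1)$.
\end{theorem}

The proof occupies Sections~\ref{sec:lemmas}--\ref{sec:prf_main}. The channels need not have positive transition probabilities, and $\kappa$ does not depend on them. By \eqref{eq:main}, a code of length $n$ with excess-distortion probability at most $\eps$ operates within
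\begin{equation}
\Big(\frac{1}{\kappa n}\log\frac1{1-\eps}\Big)^{1/(8+3B)}
\end{equation}
of the region $\calR$.

The theorem also limits the value of cooperation. Suppose that a helper knows all the noise variables, including those that generate the sources. Before any node acts, it announces one of at most $e^{n\delta}$ symbols to all nodes.

\begin{corollary}[Edge Removal]\label{cor:edge}
Let $\eps\in[0,1)$. Every pair that is $\eps$-achievable with such a helper has gap at most $(\delta/\kappa)^{1/(8+3B)}$.
\end{corollary}

This covers feedback and conferencing with a total of $e^{n\delta}$ possible transcripts, because the helper can announce the transcript in advance.

\subsection{Strong Converse Theorems for Specific Networks}
\subsubsection{Cascade Source Coding}
Any two correlated sources are Markov along a line, so Theorem~\ref{thm:main} applies to Fig.~\ref{fig:cascade} without restriction.

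\begin{corollary}[Two Encoders in Cascade]\label{cor:cascade}
Let $P_{S_1S_2}$ be any distribution on finite alphabets, and let $d$ take values in $[0,1]$. Consider codes with messages $M_1=f_1(S_1^n)$ and $M_2=f_2(M_1,S_2^n)$ of rates $R_1$ and $R_2$. Let the decoder observe either $M_2$ alone, as in~\cite{CSE}, or both messages, as in~\cite{KB}. In either model, if $(R_1,R_2,\Delta)$ has gap $\gamma$, then \eqref{eq:intro} holds with probability at most $\exp(-\kappa n\gamma^8)$.
\end{corollary}

The same bound, with a different $\kappa$, holds for a line of any length whose sources form a Markov chain. This includes lossy computation of a function of independent sources along a line. Intermediate nodes may produce reconstructions too, as in~\cite{Yamamoto} and in the cascade with degraded side information of~\cite{CPW}.

\subsubsection{Empirical Coordination}
Let $T_{Z^n}$ be the type of the outcome. Following~\cite{CPC}, the \emph{coordination capacity region} $\calC$ is the closure of the set of pairs $(\bR,q)$ for which some sequence of $(n,\bR)$-codes has $T_{Z^n}\to q$ in probability. Here $q$ is a distribution on $\Omega$.

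\begin{corollary}[Empirical Coordination]\label{cor:coord}
In any tree network, if $(\bR,q)\notin\calC$, then there are $\theta>0$ and $E>0$ such that, for all $n$, every $(n,\bR)$-code satisfies
\begin{equation}
\Pr\Big(\max_{\omega\in\Omega}|T_{Z^n}(\omega)-q(\omega)|\le\theta\Big)\le e^{-nE}.
\end{equation}
\end{corollary}

Both the broadcast network and the cascade-multiterminal network of~\cite[Sec.~IV]{CPC} are tree networks. The corollary also allows the receivers in the broadcast network to have conditionally independent side information. In that case their actions are coupled by the target $q$, although no node knows both actions.

\subsubsection{Multi-Hop Broadcasting}
So far, the observations of siblings have been conditionally independent. Suppose instead that the children of each node $u$ observe the outputs of an arbitrary memoryless broadcast channel with input $Z_u^n$ and marginals $W_v$. Different nodes use independent channel noise. Codes, regions and gaps are defined as before.

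\begin{theorem}[General Broadcast Channels]\label{thm:bc}
Suppose that each $d_l$ depends only on the nodes of one path from the root. Then \eqref{eq:main} holds for arbitrary broadcast channels, with $\kappa/N$ in place of $\kappa$.
\end{theorem}

The proof is in Section~\ref{sec:prf_bc}. No degradedness is assumed among siblings, and source and channel coding need not be separated. If an edge is a channel $W_v(y_v|x_{p(v)})$ of positive capacity, then the zero-rate message required by (A2) does not enlarge $\calR$. Indeed, a message of rate $\gamma$ can be sent reliably in $O(\gamma n)$ additional channel uses, which changes each distortion by $O(\gamma)$.

\section{Conclusion and Future Work}\label{sec:conclusion}
We have shown that the rate-distortion region of a tree network is a sharp threshold, whether or not a formula for it is available. Three questions remain.

First, the proof requires each node to simulate its subtree. This is impossible for two encoders that work in parallel and feed one decoder, as in the Berger--Tung problem. It is also impossible in a cascade whose last node has side information that violates the Markov condition. Our results do not cover these networks.

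Second, in point-to-point lossy compression the exponent is typically quadratic in the gap. We do not know the correct power for the network of Fig.~\ref{fig:cascade}, or whether it must increase with $B$.

Third, we use finite alphabets to count the candidates and to describe the sampled distortions. Gaussian sources with quadratic distortion would require replacements for both steps.

\section{Proofs}\label{sec:proofs}
Put $a:=\max\{1,\log|\Omega|\}$. Both theorems follow from the next proposition. It says that an expected cost attained after a small change of measure can almost be attained by an actual code.

\begin{proposition}[Code Repair]\label{prop:repair}
There is an $\eta_0>0$, depending only on $N$ and $|\Omega|$, such that the following holds whenever $\eta\le\eta_0$, $1/\eta$ is an integer and $n\ge n_0(\eta,N,B,|\Omega|)$. Let $P$ be the law of the outcome of an $(n,\bR)$-code in a tree network. Let $Q$ be a distribution on $\Omega^n$ with
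\begin{equation}
D(Q\|P)\le n\,\eta^{8+3B}a^{-B}, \label{eq:budget}
\end{equation}
and let $c:\Omega\to[0,1]$. Then there is an $(n,\bR+N\eta)$-code whose outcome satisfies
\begin{equation}
\bbE[c(Z^n)]\le\bbE_Q[c]+(5N+2)\eta .
\end{equation}
\end{proposition}

\subsection{Two Auxiliary Lemmas}\label{sec:lemmas}
The first is the blowing-up lemma~\cite{AGK,Marton} in its standard quantitative form~\cite[Ch.~7]{BLM}.

\begin{lemma}\label{lem:blow}
Let $Y^n$ have independent components, not necessarily identically distributed, and let $\pi:=\Pr(Y^n\in\calG)>0$. For every $u>0$,
\begin{equation}
\Pr\bigg(d_{\mathrm H}(Y^n,\calG)>\sqrt{\frac n2\log\frac1\pi}+u\bigg)\le e^{-2u^2/n}.
\end{equation}
\end{lemma}

For the second, fix positions $i_1,\ldots,i_s\in[1:n]$, with repetitions allowed. A \emph{table} on an alphabet $\calA$ is a list $\phi=(\phi_1,\ldots,\phi_s)$ of functions $\phi_j:\calA\to[0,1]$. It assigns to $\bm\omega\in\calA^n$ the value
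\begin{equation}
\phi(\bm\omega):=\frac1s\sum_{j=1}^s\phi_j(\omega_{i_j}).
\end{equation}
For a distribution $P$ on $\calA^n$ and $\beta>0$, let
\begin{equation}
F_\beta(P,\phi):=-\frac1{n\beta}\log\bbE_P\big[e^{-n\beta\phi}\big]\in[0,1].
\end{equation}
The Gibbs variational formula states that
\begin{equation}
F_\beta(P,\phi)=\min_Q\bigg\{\bbE_Q[\phi]+\frac{D(Q\|P)}{n\beta}\bigg\}. \label{eq:gibbs}
\end{equation}

When $P$ is a product of several factors, the minimum can nearly be attained by a product, provided that the penalty is lowered. The proof is a wringing argument~\cite{Dueck,Ahlswede} with randomly chosen coordinates. This version is also known as pinning or correlation rounding~\cite{Montanari,RT}, and it has been used for mean-field approximation in~\cite{JKR}.

\begin{lemma}\label{lem:wring}
Let $\calA=\calA_1\times\cdots\times\calA_k$ with $|\calA|\le|\Omega|$. Let $P=P_1\times\cdots\times P_k$, where $P_r$ is any distribution on $\calA_r^n$. Let $\phi$ be a table on $\calA$, let $\eta\in(0,1]$, and put $\beta':=a\beta/\eta^3$. There are distributions $Q_r$ on $\calA_r^n$ such that
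\begin{equation}
\bbE_{Q_1\times\cdots\times Q_k}[\phi]+\sum_{r=1}^k\frac{D(Q_r\|P_r)}{n\beta'}\le F_\beta(P,\phi)+2\eta . \label{eq:wring}
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ attain the minimum in \eqref{eq:gibbs}. Since $\phi\ge0$ and $F_\beta\le1$, we have $D(Q\|P)\le n\beta$. Put $T:=\lceil n\beta/\eta^2\rceil$. Draw $J_1,\ldots,J_T$ uniformly from $[1:s]$, independently of each other and of $\bm\omega$. Let $U_t$ be the symbol of $\bm\omega$ at position $i_{J_t}$. By data processing and the chain rule,
\begin{equation}
\sum_{t=1}^T\bbE_Q\Big[D\big(Q_{U_t|U^{t-1},J^t}\,\big\|\,P_{U_t|U^{t-1},J^t}\big)\Big]\le D(Q\|P).
\end{equation}
Fix a $t$ whose term is at most $n\beta/T\le\eta^2$. Let $V:=(J^{t-1},U^{t-1})$ be distributed according to $Q$. Write $Q^V$ and $P^V$ for the conditional laws of $\bm\omega$ given $V$ under $Q$ and $P$.

The index $J_t$ is uniform and independent of $V$. By the inequalities of Pinsker and Jensen, the marginals of $Q^V$ and $P^V$ at position $i_{J_t}$ are within $\eta$ in expected total variation. Each $\phi_j$ takes values in $[0,1]$, so
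\begin{equation}
\bbE\big[\bbE_{P^V}[\phi]\big]\le\bbE_Q[\phi]+\eta . \label{eq:wring1}
\end{equation}

Prescribing the symbols at given positions imposes a separate condition on each of the $k$ factors. Hence $P^V=P_1^V\times\cdots\times P_k^V$, and
\begin{align}
\bbE\bigg[\sum_{r=1}^kD(P_r^V\|P_r)\bigg]
&=\bbE_Q\bigg[\log\frac1{P(U^{t-1}|J^{t-1})}\bigg]\nonumber\\
&\le H_Q(U^{t-1}|J^{t-1})+D(Q\|P)\nonumber\\
&\le n\beta'\eta+D(Q\|P). \label{eq:wring2}
\end{align}
The last step uses $(T-1)a\le n\beta a/\eta^2=n\beta'\eta$.

Divide \eqref{eq:wring2} by $n\beta'$, add \eqref{eq:wring1}, and use $\beta'\ge\beta$. This shows that \eqref{eq:wring} holds on average over $V$ with $Q_r=P_r^V$. It therefore holds for some value of $V$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:repair}}
\subsubsection{Parameters}
Let $\ell(v)$ be the depth of $v$, with $\ell(o)=0$. Define
\begin{align}
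\beta_v&:=\eta^7(\eta^3/a)^{B-b(v)}, \\
\rho_v&:=2(\ell(v)+1)\eta^{7/2},\qquad \rho:=2N\eta^{7/2},\\
s&:=\lfloor n\sigma\rfloor,\qquad \sigma:=\frac{\eta}{|\Omega|\log(1+1/\eta)} .
\end{align}
Then $\beta_o\le\beta_v\le\eta^7$ and $\rho_v\le\rho$. For a child $w$ of $v$, we have $\beta_w=a\beta_v/\eta^3$ if $v$ is branching, and $\beta_w=\beta_v$ otherwise. Assumption \eqref{eq:budget} reads $D(Q\|P)\le n\beta_o\eta$.

Choose $\eta_0\le1/2$ so that, for all $\eta\le\eta_0$,
\begin{equation}
N\rho\le\eta\quad\text{and}\quad N\big(h(\rho)+a\rho\big)\le\sigma\eta^2 . \label{eq:eta0}
\end{equation}
This is possible because $h(\rho)+a\rho=O(\eta^{7/2}\log(1/\eta))$, whereas $\sigma\eta^2$ has order $\eta^3/\log(1/\eta)$. Choose $n_0$ so that, for all $n\ge n_0$,
\begin{equation}
n\sigma\ge1\quad\text{and}\quad e^{-n\beta_o\eta}\le\eta . \label{eq:n0}
\end{equation}

For now, the positions $i_1,\ldots,i_s$ are fixed. Call a table \emph{rounded} if all its entries are multiples of $\eta$. The number of rounded tables on any $\Omega_v$ is at most
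\begin{equation}
(1+1/\eta)^{s|\Omega|}\le e^{n\eta}. \label{eq:count}
\end{equation}

\subsubsection{The Given Code on a Subtree}
By (A1), every message that enters $\calT_v$ from outside is heard by $v$. The behavior of $\calT_v$ is therefore determined by its own noise variables, the tuple $m$ of messages heard by $v$, and the sequence $\bz\in\calZ_{p(v)}^n$ of the parent. Let $P_v^{m,\bz}$ be the resulting law on $\Omega_v^n$ under the given code. At the root, $m$ and $\bz$ are empty and this law is $P$.

Suppose that $v$ applies $f_v$ to $(m,\by)$. Write $\bx(m,\by)$ for its action, and put $\bz(m,\by):=(\by,\bx(m,\by))$. Write $m_w(m,\by)$ for the messages then heard by its child $w$. Under $P_v^{m,\bz}$, the observation $\by$ is drawn from $W_v^n(\cdot|\bz)$. Given $\by$, the outcomes of the children's subtrees are independent, with laws
\begin{equation}
P_w^{\,m_w(m,\by),\,\bz(m,\by)} . \label{eq:children}
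\end{equation}
These laws are defined for every $\by\in\calY_v^n$, including sequences of probability zero.

\subsubsection{The New Code}
In the new code, node $v$ holds a table $\phi$ on $\Omega_v$, in addition to its messages $m$ and its observation $\by$. The root holds the table with $\phi_j=c$ for all $j$. Node $v$ chooses
\begin{itemize}
\item a sequence $\hat\by\in\calY_v^n$ with $d_{\mathrm H}(\by,\hat\by)\le n\rho_v$, and
\item a rounded table on $\Omega_w$ for each child $w$.
\end{itemize}
It produces the action and the messages $f_v(m,\hat\by)$, and sends each child its table. By (A2), a table can be appended to a message that the child hears. By \eqref{eq:count}, this increases each rate by at most $N\eta$. We continue to use $m$ for the messages without the appended tables.

The \emph{actual} sequence of $v$ is $(\by,\bx(m,\hat\by))$, and this is the input to the children's channels. The \emph{nominal} sequence of $v$ is $\bz(m,\hat\by)$. The two differ in at most $n\rho_v$ positions. Let $\hat Z^n_{\calT_v}\in\Omega_v^n$ collect the nominal sequences of the nodes in $\calT_v$, and put $\hat Z^n:=\hat Z^n_{\calT}$.

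The choices are specified from the leaves upward. Once the rules of its proper descendants are defined, node $v$ makes the choice that minimizes the expectation of $\phi(\hat Z^n_{\calT_v})$ over their noise variables. Ties are broken in a fixed order. This expectation is a function of $(m,\phi,\by)$ and the choice alone, so the rule uses only what $v$ knows. We have thus defined an $(n,\bR+N\eta)$-code.

\begin{lemma}\label{lem:induction}
Let node $v$ hear $m$ and hold the table $\phi$. Let the actual sequence of its parent be $\bz$, and let $\hat\bz$ satisfy $d_{\mathrm H}(\bz,\hat\bz)\le n\rho_{p(v)}$. At the root, both sequences are empty. Then, under the new code,
\begin{equation}
\bbE\big[\phi(\hat Z^n_{\calT_v})\big]\le F_{\beta_v}\big(P_v^{m,\hat\bz},\phi\big)+(5|\calT_v|-1)\eta . \label{eq:induction}
\end{equation}
\end{lemma}

\begin{proof}
We use induction from the leaves. Write $\beta:=\beta_v$ and $F:=F_\beta(P_v^{m,\hat\bz},\phi)$.

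\emph{Step 1: A favorable sequence is usually nearby.}
For $\by\in\calY_v^n$, let $\phi^{\by}$ be the table obtained from $\phi$ by fixing the sequence of node $v$ to be $\bz(m,\by)$. Let $P^{\by}$ be the product of the laws \eqref{eq:children}, and put
\begin{equation}
G(\by):=F_\beta(P^{\by},\phi^{\by})\in[0,1].
\end{equation}
At a leaf, this is just $\phi(\bz(m,\by))$.

Define $\tilde Y_i:=g_v(\hat z_i,\xi_{v,i})$, using the same noise as for the actual observation $Y_v^n$. Then $\tilde Y^n$ has the product law $W_v^n(\cdot|\hat\bz)$, and
\begin{equation}
d_{\mathrm H}(Y_v^n,\tilde Y^n)\le d_{\mathrm H}(\bz,\hat\bz)\le 2n\ell(v)\eta^{7/2}. \label{eq:couple}
\end{equation}
Let $\calG:=\{\by:G(\by)\le F+\eta\}$. Since $G\ge0$,
\begin{equation}
e^{-n\beta F}=\bbE\big[e^{-n\beta G(\tilde Y^n)}\big]\le\Pr(\tilde Y^n\in\calG)+e^{-n\beta(F+\eta)} .
\end{equation}
Using $F\le1$ and \eqref{eq:n0}, we obtain
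\begin{equation}
\Pr(\tilde Y^n\in\calG)\ge e^{-n\beta}\big(1-e^{-n\beta\eta}\big)\ge e^{-2n\beta}.
\end{equation}
Apply Lemma~\ref{lem:blow} with $u=n\sqrt\beta$. Except with probability $e^{-2n\beta}\le\eta$, the sequence $\tilde Y^n$ is within distance $2n\sqrt\beta\le2n\eta^{7/2}$ of $\calG$. Together with \eqref{eq:couple}, this gives
\begin{equation}
\Pr\big(d_{\mathrm H}(Y_v^n,\calG)>n\rho_v\big)\le\eta . \label{eq:near}
\end{equation}

Now fix an observation $\by$ and a sequence $\hat\by\in\calG$ with $d_{\mathrm H}(\by,\hat\by)\le n\rho_v$. We will find tables for the children that, together with $\hat\by$, give expected value at most
\begin{equation}
F+3\eta+5(|\calT_v|-1)\eta . \label{eq:target}
\end{equation}
The node need not know $\calG$, because its minimizing choice is at least as good as this one. Since $\phi\le1$, the bounds \eqref{eq:near} and \eqref{eq:target} imply \eqref{eq:induction}. At a leaf, \eqref{eq:target} follows directly from $G(\hat\by)\le F+\eta$.

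\emph{Step 2: Independent targets for the children.}
Let the children be $w_1,\ldots,w_k$. Let $P_1,\ldots,P_k$ be their laws \eqref{eq:children} at $\hat\by$, and put $\phi':=\phi^{\hat\by}$. There are distributions $Q_1,\ldots,Q_k$ with
\begin{align}
\bbE_{Q_1\times\cdots\times Q_k}[\phi']+\sum_{r=1}^k\frac{D(Q_r\|P_r)}{n\beta_{w_r}}
&\le G(\hat\by)+2\eta\nonumber\\
&\le F+3\eta . \label{eq:targets}
\end{align}
This follows from \eqref{eq:gibbs} if $k=1$, and from Lemma~\ref{lem:wring} if $k\ge2$.

\emph{Step 3: Instructing the children in turn.}
A child cannot in general be made to realize $Q_r$. We instead replace $Q_r$ by a law $\hat Q_r$ that it does realize, and let the later children adapt to the replacement. Suppose that $\hat Q_1,\ldots,\hat Q_{r-1}$ have been defined. For $\omega\in\Omega_{w_r}$, put
\begin{equation}
\psi_j(\omega):=\bbE\big[\phi'_j(A_1,\ldots,A_{r-1},\omega,A_{r+1},\ldots,A_k)\big].
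\end{equation}
Here the $A_t$ are independent, and $A_t$ is distributed as the symbol at position $i_j$ under $\hat Q_t$ for $t<r$ and under $Q_t$ for $t>r$. Round the entries of $\psi$ down to multiples of $\eta$, and give the resulting table $\bar\psi$ to $w_r$.

Let $\hat Q_r$ be the law of $\hat Z^n_{\calT_{w_r}}$ under the new code when $w_r$ holds $\bar\psi$, hears $m_{w_r}(m,\hat\by)$, and the actual sequence of $v$ is $(\by,\bx(m,\hat\by))$. This sequence is within distance $n\rho_v$ of $\bz(m,\hat\by)$. The induction hypothesis, \eqref{eq:gibbs} and $\psi-\eta\le\bar\psi\le\psi$ therefore give
\begin{align}
\bbE_{\hat Q_r}[\psi]&\le F_{\beta_{w_r}}(P_r,\bar\psi)+5|\calT_{w_r}|\eta\nonumber\\
&\le\bbE_{Q_r}[\psi]+\frac{D(Q_r\|P_r)}{n\beta_{w_r}}+5|\calT_{w_r}|\eta . \label{eq:swap}
\end{align}

For $0\le r\le k$, let $e_r$ be the expectation of $\phi'$ under $\hat Q_1\times\cdots\times\hat Q_r\times Q_{r+1}\times\cdots\times Q_k$. By the definition of $\psi$, we have $\bbE_{\hat Q_r}[\psi]=e_r$ and $\bbE_{Q_r}[\psi]=e_{r-1}$. Summing \eqref{eq:swap} over $r$ and using \eqref{eq:targets} shows that $e_k$ is at most \eqref{eq:target}.

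Finally, all $k$ tables are determined without reference to the realized noise below $v$. The subtrees use disjoint noise variables, so their nominal outcomes have joint law $\hat Q_1\times\cdots\times\hat Q_k$. The expected value of this choice is thus exactly $e_k$.
\end{proof}

\subsubsection{From the Sample to the Whole Block}
Now draw the positions $I_1,\ldots,I_s$ uniformly from $[1:n]$, independently of each other and of the noise. For each realization, apply Lemma~\ref{lem:induction} at the root. By \eqref{eq:gibbs} and \eqref{eq:budget}, $F_{\beta_o}(P,\phi)\le\bbE_Q[\phi]+\eta$. The average of $\bbE_Q[\phi]$ over the positions is $\bbE_Q[c]$, so
\begin{equation}
\bbE\bigg[\frac1s\sum_{j=1}^sc(\hat Z_{I_j})\bigg]\le\bbE_Q[c]+5N\eta . \label{eq:sample}
\end{equation}

The nominal outcome depends on the positions, so \eqref{eq:sample} does not yet bound $\bbE[c(\hat Z^n)]$. Fix all the noise variables $\xi$. Let $\calO(\xi)\subseteq\Omega^n$ be the set of nominal outcomes that arise when each node $v$ uses an arbitrary $\hat\by$ within distance $n\rho_v$ of its actual observation. The tables affect the outcome only through these choices. Hence $\calO(\xi)$ does not depend on the positions, and it always contains $\hat Z^n$.

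Given $\xi$ and the choices of its ancestors, the observation and the messages of a node are determined. The node then has at most $\exp\{n(h(\rho)+a\rho)\}$ choices, because $\rho_v\le\rho\le1/2$. By \eqref{eq:eta0} and \eqref{eq:n0},
\begin{equation}
\log|\calO(\xi)|\le nN\big(h(\rho)+a\rho\big)\le n\sigma\eta^2\le2s\eta^2 .
\end{equation}
For a fixed $\bm\omega$, the variables $c(\omega_{I_j})$ are independent, lie in $[0,1]$ and have mean $c(\bm\omega)$. Hoeffding's lemma and the maximal inequality for sub-Gaussian variables~\cite[Ch.~2]{BLM} yield
\begin{multline}
\bbE\bigg[\max_{\bm\omega\in\calO(\xi)}\Big(c(\bm\omega)-\frac1s\sum_{j=1}^sc(\omega_{I_j})\Big)\,\bigg|\,\xi\bigg]\\
\le\sqrt{\frac{\log|\calO(\xi)|}{2s}}\le\eta .
\end{multline}
With \eqref{eq:sample}, this gives $\bbE[c(\hat Z^n)]\le\bbE_Q[c]+(5N+1)\eta$.

The actual and nominal outcomes differ in at most $nN\rho\le n\eta$ positions. Hence $\bbE[c(Z^n)]\le\bbE_Q[c]+(5N+2)\eta$. This bound holds for at least one realization of $(I_1,\ldots,I_s)$, which we fix as part of the code. \hfill$\square$

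\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:prf_main}
\begin{proof}
Let $\gamma:=\gamma(\bR,\bD)$. We may assume that $\gamma>0$. The point $(\bR+\gamma,\bD+\gamma)$ lies on the boundary of the closed convex set $\calR$, so $\calR$ has a supporting hyperplane there. Its normal $(\bm\lambda,\bm\mu)$ is nonnegative, because coordinates can be increased within $\calR$. Scale it so that its components sum to one. Then
\begin{equation}
\bm\lambda\cdot\bR'+\bm\mu\cdot\bD'\ge\bm\lambda\cdot\bR+\bm\mu\cdot\bD+\gamma \label{eq:support}
\end{equation}
for all $(\bR',\bD')\in\calR$. The function $c:=\sum_l\mu_ld_l$ takes values in $[0,1]$. Put
\begin{equation}
K:=\max\{6N+3,1/\eta_0\},\qquad \eta:=\frac1{\lceil K/\gamma\rceil},
\end{equation}
and $\delta:=\eta^{8+3B}a^{-B}$. Since $\gamma\le1$, we have $\gamma/(2K)\le\eta\le\gamma/K\le\eta_0$.

Suppose that some $(n,\bR)$-code has $\Pc(\bD)\ge e^{-n\delta}$. Using it on $t$ consecutive blocks gives a $(tn,\bR)$-code with success probability at least $e^{-tn\delta}$. We may therefore assume that $n\ge n_0$.

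Let $Q$ be the law of the outcome conditioned on success. Then $D(Q\|P)=-\log\Pc(\bD)\le n\delta$ and $\bbE_Q[c]\le\bm\mu\cdot\bD$. Proposition~\ref{prop:repair} gives an $(n,\bR+N\eta)$-code whose expected distortions $\bD'$ satisfy
\begin{equation}
\bm\mu\cdot\bD'\le\bm\mu\cdot\bD+(5N+2)\eta .
\end{equation}
The pair $(\bR+N\eta,\bD')$ belongs to $\calR$. So \eqref{eq:support} implies $\gamma\le(6N+2)\eta<\gamma$, which is a contradiction. This proves \eqref{eq:main} with
\begin{equation}
\kappa:=(2K)^{-(8+3B)}a^{-B}.
\end{equation}

If $(\bR,\bD)$ has gap $\gamma>0$, then $(\bR+\gamma/2,\bD+\gamma/2)$ has gap $\gamma/2$. By \eqref{eq:main}, $(\bR,\bD)$ is not $\eps$-achievable for any $\eps<1$. Thus $\calR_\eps=\calR$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:edge}--\ref{cor:coord}}
\begin{proof}[Proof of Corollary~\ref{cor:edge}]
As in~\cite{KK}, fixing the helper's symbol gives a code without a helper. The success probability with the helper is at most the sum of the success probabilities of these codes. At a pair with gap $\gamma$, it is therefore at most $\exp(n\delta-\kappa n\gamma^{8+3B})$. This tends to zero if $\gamma>(\delta/\kappa)^{1/(8+3B)}$. Letting the slack in Definition~\ref{def:region} tend to zero completes the proof.
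\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cascade}]
Take a line of three nodes. The first observes $S_1$, the second observes $S_2$ through $P_{S_2|S_1}$, and the third has a constant observation and action $\hat S$. The audience of $M_1$ is the second node in the first model, and the last two nodes in the second model. In both cases (A1) and (A2) hold and $B=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coord}]
Use one distortion measure for each $\omega\in\Omega$, namely the indicator of $\omega$. The vector of distortions is then $T_{Z^n}$.

Suppose that $(\bR,q)\in\calR$. For each $\gamma>0$ there is an $(n,\bR+\gamma)$-code whose expected type $q'$ satisfies $q'\le q+2\gamma$. Both vectors sum to one, so $\|q'-q\|_1\le4|\Omega|\gamma$. Repeating this code makes the type converge to $q'$ in probability. Letting $\gamma\downarrow0$ shows that $(\bR,q)\in\calC$.

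Hence a pair $(\bR,q)\notin\calC$ has a gap $\gamma>0$. With $\theta:=\gamma/2$, the pair $(\bR,q+\theta)$ has gap at least $\theta$. The event in the corollary implies $T_{Z^n}\le q+\theta$, so Theorem~\ref{thm:main} gives the claim with $E=\kappa\theta^{8+3B}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bc}}\label{sec:prf_bc}
\begin{proof}
Replace each broadcast channel by the product of its marginals. This gives a tree network with the same codes. Fix a code, and let $P'$ and $P$ be the laws of its outcome in the original network and in the tree network. They have the same marginal on each path from the root. Each $d_l(Z^n)$ thus has the same law under $P'$ and $P$. By the union bound, the two networks have the same region $\calR$.

Define $\bm\mu$, $c$, $\eta$ and $\delta$ as in Section~\ref{sec:prf_main}. Suppose that the success probability under $P'$ is at least $e^{-n\delta/N}$. As before, we may assume that $n\ge n_0$. Let $Q'$ be $P'$ conditioned on success, so that $D(Q'\|P')\le n\delta/N$.

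Let $Y^n_{<v}$ denote the observations of the proper ancestors of $v$. Define $Q$ by drawing the observations from the root downward, with $Y_v^n$ drawn from $Q'(\cdot|Y^n_{<v})$, and computing the actions from the code. Then $Q$ and $Q'$ agree on each path from the root. Hence $\bbE_Q[c]=\bbE_{Q'}[c]\le\bm\mu\cdot\bD$. Under both $P$ and $P'$, the law of $Y_v^n$ given $Y^n_{<v}$ is $W_v^n(\cdot|Z^n_{p(v)})$. The chain rule gives
\begin{align}
D(Q\|P)&=\sum_{v\in\calT}\bbE_{Q'}\Big[D\big(Q'_{Y_v^n|Y^n_{<v}}\,\big\|\,P'_{Y_v^n|Y^n_{<v}}\big)\Big]\nonumber\\
&\le N\,D(Q'\|P')\le n\delta ,
\end{align}
because each term of the sum is at most $D(Q'\|P')$. Proposition~\ref{prop:repair} now contradicts \eqref{eq:support}, exactly as in Section~\ref{sec:prf_main}.
\end{proof}

\end{document}
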